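\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\operatorname{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\ppar}{\varphi_{\mathrm{par}}}

\title{Posterior consistency for the spectral density of non-Gaussian time series without truncation of the prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-Gaussian time series, the Whittle posterior and its nonparametrically corrected version are known to be consistent when the Bernstein--Dirichlet process prior is truncated to a compact set of Lipschitz functions bounded away from zero. We remove the truncation together with all assumptions on the spectral density. The untruncated posterior is consistent in measure for every stationary series with finite variance, zero conditional mean given the remote past, and consistent sample autocovariances. This holds if and only if the polynomial degree has an exponential moment under the prior. A tuning-free cap on the posterior draws yields $L^1$-consistency. Counterexamples show that convergence in measure cannot be replaced by uniform convergence, nor by convergence in $L^p$ for any $p>0$.
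\end{abstract}

\section{Introduction}
The spectra met in applications are often irregular. Hydrological and economic series show long memory, differencing creates spectral zeros, and filtering creates sharp edges. The data are also rarely Gaussian. A Bayesian nonparametric analysis of such series usually updates a prior with the likelihood of Whittle (1957), or with the corrected likelihood of Kirch et al.\ (2019), which generalizes it. Both are pseudo-likelihoods, so consistency of the posterior needs a separate proof.

The standard prior writes the spectral density as a scale parameter $\tau$ times a Bernstein polynomial density with Dirichlet weights (Petrone, 1999). For Gaussian series with a smooth positive spectral density, Choudhuri et al.\ (2004) and Kirch et al.\ (2019) prove $L^1$-consistency, treating $\tau$ as known. Meier et al.\ (2020) assume a known upper bound on the spectral density instead, and obtain rates under two-sided bounds. Rousseau et al.\ (2012) treat Gaussian long memory with the exact likelihood and other priors.

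The closest work is Tang et al.\ (2023), who drop Gaussianity. They prove uniform consistency for a positive Lipschitz spectral density, with the prior truncated to functions that obey a known lower bound and a known bound on the Lipschitz norm. The extension to locally stationary series by Tang et al.\ (2026) uses a similar truncation. In their discussion, Tang et al.\ (2023) suggest that removing it would cost higher moments and stronger dependence conditions.

The goal of this paper is to show that no such cost arises. We prove consistency of the untruncated posterior under assumptions on the series that are weaker than theirs. The spectral density may be unbounded or discontinuous and may have zeros. We know of no earlier consistency theorem for this posterior with unknown $\tau$ and no truncation, even for Gaussian data. The mode of convergence is convergence in measure, and we show that the stronger modes fail. The theorem of Tang et al.\ (2023) is recovered in a more general form.

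Section~\ref{sec:2} states a deterministic consistency theorem, which is our main tool. Section~\ref{sec:3} describes the model and the main result, and Section~\ref{sec:4} gives examples and counterexamples. The main result is proved in Section~\ref{sec:5} and discussed in Section~\ref{sec:6}. Appendices~\ref{app:A}--\ref{app:C} contain the proof of the tool, two lemmas on Bernstein polynomials, and the proofs of the counterexamples.

\section{A consistency theorem for approximate minimizers}\label{sec:2}
Tang et al.\ (2023), following Shalizi (2009), rely on a uniform law of large numbers for the log-likelihood. Without truncation no such law holds. We compare each polynomial with others of the same degree instead.

Let $N=\lfloor(n-1)/2\rfloor$ and $y_j=2j/n$. Write $\av h=N^{-1}\sum_{j=1}^Nh_j$, where $h_j=h(y_j)$ if $h$ is a function. Let $\B_k$ be the set of non-zero linear combinations, with non-negative coefficients, of
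\[
b_i(x)=b_{i,k}(x)=\binom ki x^i(1-x)^{k-i},\qquad 0\le i\le k .
\]
Then $\B_k\subset\B_{k+1}$. Put $u=u(x)=\log(x/(1-x))$ and $u_j=u(y_j)$. For $c\in\B_k$ there are $z_i\ge0$ such that
\begin{equation}\label{eq:psi}
f(u):=\log c(x)=\Psi(u)-k\log(1+e^u),\qquad \Psi(u)=\log\sum_{i=0}^kz_ie^{iu}.
\end{equation}
The function $\Psi$ is convex, $0\le\Psi'\le k$, and $f'=\Psi'-kx$.

For each $n$ let $J_1,\dots,J_N\ge0$ be given. The Whittle contrast is
\[
\Lambda_n(c)=\av{\log c}+\av r,\qquad r_j=J_j/c(y_j).
\]
Put $m_k=\inf_{\B_k}\Lambda_n$. Minimizing over the multiples of $c\in\B_k$ gives
\begin{equation}\label{eq:scale}
\Lambda_n(c)-m_k\ge\av r-1-\log\av r .
\end{equation}
Split $\{1,\dots,N\}$ into \emph{blocks} of consecutive indices with sizes between $n^{0.1}$ and $3n^{0.1}$. Let $\bar J$ be the step function whose value on $((j-1)/N,j/N]$ is the mean of $J$ over the block of $j$.

\begin{assumption}\label{ass:2.1}
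There is an integrable $c_0$, positive almost everywhere, with $\int_0^1|\bar J-c_0|\to0$.
\end{assumption}

Call a sequence of functions $h_n$ \emph{flat} if, for each $\varepsilon>0$, its largest oscillation over intervals of length $n^{-0.85}$ inside $[\varepsilon,1-\varepsilon]$ tends to zero. A flat sequence is asymptotically constant on the blocks away from $0$ and $1$. So for uniformly bounded flat $h_n$, Assumption~\ref{ass:2.1} gives
\begin{equation}\label{eq:flat}
\av{Jh_n}=\int c_0h_n+o(1),\qquad \av{h_n}=\int h_n+o(1).
\end{equation}
Convergence in measure is metrized by $d_0(\phi,\psi)=\int_0^1\min(1,|\phi-\psi|)$.

\begin{theorem}\label{thm:2.1}
Let Assumption~\ref{ass:2.1} hold, and let $k_n\to\infty$ with $k_n\le n^{1.1}$. If $c_n\in\B_{k_n}$, the sequence $\log c_n$ is flat and $\Lambda_n(c_n)-m_{k_n}\to0$, then $d_0(c_n,c_0)\to0$.
\end{theorem}

Neither $c_n$ nor $m_{k_n}$ is assumed to stay bounded. The proof is in Appendix~\ref{app:A}.

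\section{Bayesian modelling and posterior consistency}\label{sec:3}
\subsection{Assumptions on the time series}
Let $\{X_t\}_{t\in\mathbb Z}$ be real and strictly stationary, with mean zero, autocovariance $\gamma_0$ and $0<\gamma_0(0)<\infty$. Put $\U_t=\sigma(X_s,s\le t)$ and $\U_{-\infty}=\bigcap_t\U_t$.

\begin{assumption}\label{ass:3.1}
(a) $\E(X_0\mid\U_{-\infty})=0$. (b) For every $h\ge0$, $n^{-1}\sum_{t=1}^nX_tX_{t+h}\to\gamma_0(h)$ in probability.
\end{assumption}

Tang et al.\ (2023) assume (a) and $\E(X_0X_h\mid\U_{-\infty})=\gamma_0(h)$. The latter implies (b) by the ergodic theorem, since invariant events belong to $\U_{-\infty}$ up to null sets. We drop all their further conditions.

By (a), the series is purely non-deterministic. By Kolmogorov's theorem (Doob, 1953, Chapter XII), it therefore has a spectral density with integrable logarithm. We rescale it to $\varphi_0$ on $[0,1]$, so that $\gamma_0(h)=2\pi\int_0^1\varphi_0(x)\cos(\pi hx)\,dx$. In particular $\varphi_0>0$ almost everywhere.

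\subsection{Proxy model}
Put $\lambda_j=\pi y_j$, $Z_j=(2\pi n)^{-1/2}\sum_{t=1}^nX_te^{-it\lambda_j}$ and $I_j=|Z_j|^2$. Fix a Gaussian working model with a continuous positive spectral density $\ppar$ and $n\times n$ covariance matrix $\Gamma$. Let $C_n(\varphi)$ be the symmetric circulant matrix with eigenvalue $(\ppar/\varphi)^{1/2}(y_j)$ at the frequencies $\pm\lambda_j$, $1\le j\le N$, and eigenvalue $0$ at the frequencies $0$ and $\pi$. The corrected likelihood is proportional to
\begin{equation}\label{eq:lik}
\prod_{j=1}^N\varphi(y_j)^{-1}\exp\Big(-\frac12v^{\top}\Gamma^{-1}v\Big),\qquad v=C_n(\varphi)(X_1,\dots,X_n)^{\top}.
\end{equation}
For constant $\ppar$ it is the Whittle likelihood. The frequencies $0$ and $\pi$ are omitted, as in Choudhuri et al.\ (2004) and in the implementation of Kirch et al.\ (2019). Tang et al.\ (2023) keep them. Without truncation, keeping frequency $0$ can make the posterior undefined (Proposition~\ref{prop:4.1}).

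\subsection{Bernstein--Dirichlet process prior}
Fix $\delta\in[0,1]$ and let $\varphi=c\,\ppar^\delta$, where
\[
c=\tau(K+1)\sum_{i=0}^KG\Big(\Big(\frac i{K+1},\frac{i+1}{K+1}\Big]\Big)\,b_{i,K}.
\]
The degree $K$, the scale $\tau=\int c$ and the Dirichlet process $G$ with base measure $MG_0$ are independent.

\begin{assumption}\label{ass:3.2}
The probabilities $\rho(k)$ of $K=k$ are positive for all $k\ge0$. The distribution $G_0$ has a density bounded away from zero. The density of $\tau$ is continuous and positive on $(0,\infty)$, and is at least $t^{-C}$ at all large $t$, for some $C$.
\end{assumption}

\subsection{Posterior consistency}
Let $\Pi_n$ be the posterior obtained from this prior and \eqref{eq:lik}. It is well defined when its normalizing constant is finite.

\begin{theorem}[Posterior consistency]\label{thm:3.1}
Let Assumption~\ref{ass:3.2} hold and suppose that
\begin{equation}\label{eq:exp}
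\sum_k\rho(k)e^{ak}<\infty\quad\text{for some }a>0.
\end{equation}
Then, for every time series satisfying Assumption~\ref{ass:3.1}, $\Pi_n$ is well defined with probability tending to one, and
\[
\Pi_n\big(d_0(\varphi,\varphi_0)\ge\varepsilon\big)\overset{P}{\to}0\qquad\text{for all }\varepsilon>0 .
\]
Conversely, if \eqref{eq:exp} fails, so does this conclusion for some such series.
\end{theorem}

The theorem covers the default choices of Kirch et al.\ (2019), namely a uniform $G_0$, an inverse gamma $\tau$ and $\rho$ decaying like $\exp(-0.01\,k\log k)$. It also covers Poisson and geometric degrees.

For a draw $\varphi$, put $\varphi^\flat=\varphi\wedge t$, where $t\le\infty$ is the largest level with $\int(\varphi\wedge t)\le(2\pi n)^{-1}\sum_{s=1}^nX_s^2$.

\begin{corollary}\label{cor:3.1}
Let Assumption~\ref{ass:3.1} hold and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For the prior of Theorem~\ref{thm:3.1}, $\Pi_n(\|\varphi^\flat-\varphi_0\|_1\ge\varepsilon)\overset{P}{\to}0$.
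\item[(b)] For any prior on a compact set $\Theta\subset C[0,1]$ of positive functions whose support contains $\varphi_0$, $\Pi_n(\|\varphi-\varphi_0\|_\infty\ge\varepsilon)\overset{P}{\to}0$. This remains true if the frequencies $0$ and $\pi$ are kept.
\end{enumerate}
\end{corollary}

Part (b) is a by-product of the proof. It contains the theorem of Tang et al.\ (2023).

\section{Examples}\label{sec:4}
\subsection{Time series that are covered}
Assumption~\ref{ass:3.1} holds whenever $\U_{-\infty}$ is trivial. This includes all strongly mixing series and all causal functions of an i.i.d.\ sequence, provided they are centred and have finite positive variance. Examples are non-invertible ARMA processes, fractional ARIMA processes with $|d|<1/2$, and GARCH processes without fourth moments.

\subsection{Sharpness of the assumptions}
Let $\{\epsilon_t\}$ be independent fair signs. Part (a) below is the converse in Theorem~\ref{thm:3.1}.

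\begin{proposition}\label{prop:4.1}
Let Assumption~\ref{ass:3.2} hold.
\begin{enumerate}
\item[(a)] If \eqref{eq:exp} fails and $X_t=\epsilon_t+\epsilon_{t-2}$, the normalizing constant is infinite with probability at least $1/4$ for all large $n$ divisible by $4$.
\item[(b)] If frequency $0$ is kept in the likelihood and $X_t=\epsilon_t-\epsilon_{t-1}$, it is infinite with probability at least $1/2$, whatever $\rho$ is.
\end{enumerate}
\end{proposition}

\subsection{Sharpness of the metric}
\begin{proposition}\label{prop:4.2}
Consider the Whittle likelihood, $\ppar\equiv1$.
\begin{enumerate}
\item[(a)] For every prior as in Theorem~\ref{thm:3.1} there is a bounded white noise with trivial $\U_{-\infty}$ such that, along a subsequence, $\Pi_n(\|\varphi-\varphi_0\|_\infty\le\varphi_0/2)\overset{P}{\to}0$.
\item[(b)] There are a prior as in Theorem~\ref{thm:3.1} and a Gaussian series with trivial $\U_{-\infty}$ and bounded $\varphi_0$ such that, along a subsequence, $\Pi_n(\int\varphi^p\le R)\overset{P}{\to}0$ for all $p>0$ and $R<\infty$.
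\end{enumerate}
\end{proposition}

The series in (a) satisfies all the time series assumptions of Tang et al.\ (2023). So their uniform conclusion becomes false when the truncation is removed.

\section{Proof of the posterior consistency}\label{sec:5}
Put $J_j=I_j/\ppar^\delta(y_j)$ and $c_0=\varphi_0/\ppar^\delta$. Up to an additive constant, the log-likelihood is
\[
\ell_n(c)=-N\av{\log c}-Q_n(c),\qquad Q_n(c)=\tfrac12v^{\top}\Gamma^{-1}v .
\]
The letter $C$ denotes constants that do not depend on $n$, $k$ or $c$.

\subsection*{Verification of Assumption~\ref{ass:2.1}}
We use a martingale approximation, in the spirit of Peligrad and Wu (2010) and Yaskov (2018). Let $X_t^b$ be $X_t$ clipped to $[-b,b]$, and put $Y_t=X_t^b-\E(X_t^b\mid\U_{t-p})$. Then $Y$ is bounded and $\E(Y_t\mid\U_{t-p})=0$. By Assumption~\ref{ass:3.1}(a) and backward martingale convergence, $\theta:=\|X_0-Y_0\|_2$ is arbitrarily small for large $b$ and $p$. Constants $C_Y$ may depend on $b$ and $p$.

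\begin{lemma}\label{lem:5.1}
In probability, $\|\bar I-\varphi_0\|_1\to0$ and hence $\|\bar J-c_0\|_1\to0$. Moreover, for each $t\in\mathbb Z$, summing over the blocks $B$,
\begin{equation}\label{eq:phase}
\frac1N\sum_B\Big|\sum_{j\in B}Z_je^{it\lambda_j}\Big|\overset{P}{\to}0 .
\end{equation}
The periodogram at the frequencies $0$ and $\pi$ is $o_P(n)$.
\end{lemma}

\begin{proof}
By the Parseval and Cauchy--Schwarz inequalities, replacing $X$ by $Y$ changes $\bar I$ (in $L^1$), the left side of \eqref{eq:phase}, and the periodogram at $0$ and $\pi$ divided by $n$, by $O(\theta)$ in mean. The covariance matrices of $Y$ have norm at most $C_Y$. So for $Y$ the inner sum in \eqref{eq:phase} has second moment at most $C_Y|B|$, and each periodogram ordinate has mean at most $C_Y$. This proves the last two claims.

The periodogram of $Y$ is $P_n(y_j)$ plus the contribution of the lags $|h|\ge p$, where $P_n$ is a random cosine polynomial with Lipschitz constant at most $C_Y$. The mean over $B$ of that contribution is $(\pi n)^{-1}\operatorname{Re}\sum_{t\le n}Y_tV_t$, with
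\[
V_t=\sum_{1\le s\le t-p}Y_s\kappa(t-s),\qquad\kappa(h)=|B|^{-1}\sum_{j\in B}e^{-ih\lambda_j}.
\]
Since $\sum_{h=0}^{n-1}|\kappa(h)|^2=n/|B|$, we have $\E|V_t|^2\le C_Yn/|B|$. The terms $Y_tV_t$ are orthogonal at lags $\ge p$, so the block mean has second moment at most $C_Y/|B|$. Thus, for the original series, $\limsup_n\E\|\bar I-P_n\|_1\le C\theta$.

By discrete orthogonality, $2\pi\av{I\cos(\pi hy)}$ differs by $o_P(1)$ from the sample autocovariance at lag $h$. By Assumption~\ref{ass:3.1}(b), each cosine coefficient of $\bar I$ therefore converges in probability to that of $\varphi_0$. The Fej\'er means $T_H$ are contractions of $L^1$, so
\[
\|\bar I-\varphi_0\|_1\le2\|\bar I-P_n\|_1+\|P_n-T_HP_n\|_1+\|T_H(\bar I-\varphi_0)\|_1+\|T_H\varphi_0-\varphi_0\|_1 .
\]
Let $n\to\infty$, then $H\to\infty$, then $\theta\to0$.
\end{proof}

\subsection*{Small periodogram ordinates}
Ordinates may vanish exactly, which makes the likelihood unbounded. Stationarity prevents long runs of very small ordinates.

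\begin{lemma}\label{lem:5.2}
With probability tending to one there are indices $l(j)\in\{1,\dots,N\}$ with
\[
\sum_{j=1}^N\log^-J_{l(j)}\le n^{1.01},\qquad\sum_{j=1}^N|u_j-u_{l(j)}|\le n^{0.01}.
\]
\end{lemma}

\begin{proof}
Let $s=\lceil\log n\rceil$, $\eta=\gamma_0(0)^{1/2}$ and $E_t=\{\max_{t<i\le t+s}|X_{i+n}-X_i|\ge\eta\}$. The products $Y_iY_{i+n}$ are orthogonal at lags $\ge p$ when $n\ge p$. Hence $s^{-1}\sum_{i\le s}X_iX_{i+n}\overset{P}{\to}0$ and $s^{-1}\sum_{i\le s}(X_{i+n}-X_i)^2\overset{P}{\to}2\eta^2$. So $P(E_0)\to1$.

Put $S_t(\lambda)=\sum_{i=t+1}^{t+n}X_ie^{-\mathrm i\,i\lambda}$, where $\mathrm i$ is the imaginary unit. Fix a set of $m$ indices $l\le N$. Let $A_t$ be the event that $E_t$ occurs and $|S_t(\lambda_l)|<\eta n^{-m}/2$ for all these $l$. For $s\le t'-t\le m$,
\[
S_{t'}(\lambda_l)-S_t(\lambda_l)=\sum_{i=t+1}^{t'}(X_{i+n}-X_i)z_l^{\,i},\qquad z_l=e^{-\mathrm i\lambda_l}.
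\]
Up to a power of $z_l$ this is a polynomial of degree less than $m$. On $A_t\cap A_{t'}$ its modulus is below $\eta n^{-m}$ at $m$ points of the unit circle that are at least $4/n$ apart. By Lagrange interpolation, each coefficient has modulus less than $m(n/2)^{m-1}\eta n^{-m}\le\eta$. This contradicts $E_t$. So $A_0,A_s,\dots,A_{s\lfloor m/s\rfloor}$ are disjoint, and stationarity gives $P(A_0)\le s/m$.

Let $D_j$ be the least $m\le N$ such that $|S_0(\lambda_l)|\ge\eta n^{-m}/2$ for some $l=l(j)\in\{1,\dots,N\}$ with $|l-j|<m$. Put $D_j=\infty$ if there is none. Then $P(E_0,D_j>m)\le s/m$ for $m\le N$. The event $\{D_j=\infty\}$ does not depend on $j$, so its probability tends to zero. Also $\E(D_j;E_0,D_j<\infty)\le C\log^2n$. Finally,
\[
\log^-J_{l(j)}\le CD_j\log n,\qquad|u_j-u_{l(j)}|\le CD_j\Big(\frac1j+\frac1{n-2j}\Big)\log n .
\]
The second bound uses $|\log a-\log a'|\le2|a-a'|a^{-1}\log n$ for integers $a,a'\in[1,n]$. On $E_0\cap\{D_1<\infty\}$ the two sums thus have means $O(n\log^3n)$ and $O(\log^4n)$. Apply Markov's inequality.
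\end{proof}

Every subsequence has a further subsequence along which, almost surely, the convergences in Lemma~\ref{lem:5.1} hold, the sample variance converges, and the event in Lemma~\ref{lem:5.2} occurs eventually. It suffices to argue along such a subsequence. \emph{We fix a sample path with these properties for the rest of this section}, and take $n$ large.

\subsection*{Comparison with the Whittle likelihood}
Let $\tilde\Gamma$ be the circulant matrix whose eigenvalues are the values of $2\pi\ppar$ at all Fourier frequencies. Then $\frac12v^{\top}\tilde\Gamma^{-1}v=N\av r$. The spectra of $\Gamma$ and $\tilde\Gamma$ lie in $2\pi[\min\ppar,\max\ppar]$. With $\vartheta=\min\ppar/\max\ppar$ this gives
\begin{equation}\label{eq:crude}
\vartheta N\av r\le Q_n(c)\le\vartheta^{-1}N\av r .
\end{equation}

\begin{lemma}\label{lem:5.3}
If $\log c_n$ is flat, then $Q_n(c_n)=(1+o(1))N\av r$.
\end{lemma}

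\begin{proof}
With $w=\tilde\Gamma^{-1}v$ we have $v^{\top}(\Gamma^{-1}-\tilde\Gamma^{-1})v=(\Gamma^{-1}v)^{\top}(\tilde\Gamma-\Gamma)w$. So it suffices to show $\|(\tilde\Gamma-\Gamma)w\|=o(\|w\|)$. The matrix $\tilde\Gamma-\Gamma$ is linear in $\ppar$ and has norm at most $4\pi\|\ppar\|_\infty$. For a cosine polynomial it vanishes outside two corners of fixed size. By uniform approximation, it remains to show $w_t=o(\|w\|)$ for each fixed $t$ modulo $n$. With $h=(\ppar^{1+\delta}c_n)^{-1/2}$, this follows from
\begin{equation}\label{eq:wt}
\Big|\sum_jh_jZ_je^{it\lambda_j}\Big|=o\Big(\Big(N\sum_jh_j^2I_j\Big)^{1/2}\Big).
\end{equation}
Fix $\eta>0$. By flatness, Lemma~\ref{lem:5.1} and $\varphi_0>0$ a.e., all but $o(N)$ indices lie in blocks with
\[
\max_Bh\le(1+\eta)\min_Bh,\qquad\Big|\sum_{j\in B}Z_je^{it\lambda_j}\Big|^2\le\eta^2|B|\sum_{j\in B}I_j .
\]
Such a block contributes at most $2\eta(|B|\sum_Bh_j^2I_j)^{1/2}$ to the left side of \eqref{eq:wt}. Apply the Cauchy--Schwarz inequality to these blocks and to the remaining indices, and let $\eta\to0$.
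\end{proof}

\subsection*{Proof of posterior consistency}
Put $S(c)=\sum_j|\log c(y_j)|$ and $\sigma(c)=\sup|f'|$. Let $\mathcal S_n$ be the set of $c\in\B_{\lfloor n^{1.1}\rfloor}$ with $S(c)\le n^{1.1}$. By Lemma~\ref{lem:B.1}, $\sigma\le n^{0.8}$ on $\mathcal S_n$. So every sequence from $\mathcal S_n$ has flat logarithms, and by Lemma~\ref{lem:5.3}
\[
\varepsilon_n:=\sup_{c\in\mathcal S_n}\Big|\frac{Q_n(c)}{N\av r}-1\Big|\to0 .
\]
For the Whittle likelihood, $\varepsilon_n=0$.

\emph{Step 1: localization.} Let $c\in\B_k$. We have
\[
\log c(y_j)\ge\log J_{l(j)}-\log r_{l(j)}-\sigma(c)|u_j-u_{l(j)}|,\qquad r_{l(j)}\le N\av r .
\]
Lemma~\ref{lem:5.2} therefore gives
\[
S(c)\le N\av{\log c}+2n^{1.01}+2N\log^+(N\av r)+2n^{0.01}\sigma(c).
\]
The third term is at most $\vartheta N\av r+Cn\log n$. By Lemma~\ref{lem:B.1} and Young's inequality, the last is at most $S(c)/2+n^{-0.4}k$. With \eqref{eq:crude} we obtain, for all $k$,
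\begin{equation}\label{eq:apriori}
\tfrac12S(c)\le\min\{-\ell_n(c),N\Lambda_n(c)\}+3n^{1.01}+n^{-0.4}k .
\end{equation}
By \eqref{eq:exp}, the normalizing constant is finite. The event $\{K=0,\,1\le\tau\le2\}$ shows that it is at least $e^{-Cn}$. By \eqref{eq:apriori} and \eqref{eq:exp}, the set $\{K>n^{1.1}\}\cup\{S(c)>n^{1.1}\}$ contributes at most $\exp(-n^{1.1}/C)$ to it. So the posterior mass of this set tends to zero.

\emph{Step 2: prior mass near a minimizer.} We show that, uniformly in $1\le k\le n^{1.1}$, the prior expectation satisfies
\begin{equation}\label{eq:mass}
\E(e^{\ell_n(c)}\mid K=k)\ge\exp\{-N(m_k+Cn^{-0.1}+2\varepsilon_n)\}.
\end{equation}
By \eqref{eq:apriori}, $m_k$ is finite, and $m_k\le m_0\le C$. Choose $\hat c\in\B_k$ with $\Lambda_n(\hat c)\le m_k+1/n$, scaled so that $\av{J/\hat c}=1$. By \eqref{eq:apriori}, $S(\hat c)\le n^{1.05}$. Hence $\sigma(\hat c)\le n^{0.8}$ and $|\log\hat c|\le n^{0.85}$ on $[y_1,y_N]$.

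Since $\Psi$ is increasing, $\hat c\le\hat c(y_1)(1-2/n)^{-k}$ on $[0,y_1]$, and symmetrically on $[y_N,1]$. So $\hat\tau:=\int\hat c\le\exp(2n^{0.85})$. Also $\hat\tau\ge1/C$. Otherwise $\hat c\to0$ in measure along some sequence, and \eqref{eq:flat} gives $1\ge\av{J/(\hat c\vee t)}\to t^{-1}\int c_0$ for every $t>0$, which is absurd.

Take $\tilde c=\hat\tau(k+1)\sum_iw_ib_i$ from Lemma~\ref{lem:B.2}, applied to $\hat c$. Put $\eta=n^{-0.1}$, $z=\exp(-n^{0.9})$ and $\mathcal I=\{i:w_i\ge z\}$, so that $|\mathcal I|\le n^{0.7}$. Write the Dirichlet weights as $g_i/\sum_lg_l$ with independent gamma variables $g_i$. Their shapes $\alpha_i\ge1/(Ck)$ sum to $M$. For a gamma variable $g$ of shape $\alpha\le M$ and $t,\eta\in(0,1]$, integrating the density gives
\begin{equation}\label{eq:gamma}
P(g\le t)\ge t^\alpha/C,\qquad P(t\le g\le(1+\eta)t)\ge\alpha\eta t^\alpha/C .
\end{equation}
Consider the event
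\[
g_i/w_i\in[1,1+\eta]\ \ (i\in\mathcal I),\qquad\sum_{i\notin\mathcal I}g_i\le z,\qquad\tau/\hat\tau\in[1,1+\eta].
\]
Its probability is at least $(\eta/(Ck))^{n^{0.7}}z^M\exp(-Cn^{0.85})\ge\exp(-Cn^{0.9})$. On it, $c/\hat\tau=(1+O(\eta))\tilde c/\hat\tau+O(k^2z)$. Since $\tilde c/\hat\tau\ge\exp(-4n^{0.85})$ at every $y_j$, we get $\log c(y_j)=\log\hat c(y_j)+O(\eta)$. Thus $c\in\mathcal S_n$, $\av r\le2$ and $\Lambda_n(c)\le m_k+C\eta$. This proves \eqref{eq:mass}.

\emph{Step 3: conclusion.} Let $k_n^*$ be the largest $k\le n$ with $\rho(k)\ge e^{-\sqrt n}$. It depends only on the prior and tends to infinity. Let $k\le n^{1.1}$, $\bar k=k\vee k_n^*$ and $c\in\B_k\cap\mathcal S_n$. Put $\Delta=\Lambda_n(c)-m_{\bar k}\ge0$. By \eqref{eq:scale}, $\av r\le2+2\Delta$. Hence
\[
\ell_n(c)\le-N(m_{\bar k}+\Delta/2-2\varepsilon_n).
\]
Bound the normalizing constant from below by \eqref{eq:mass} at degree $\bar k$, and use $\rho(\bar k)\ge\rho(k)e^{-\sqrt n}$. The posterior mass of $\{K=k,\,c\in\mathcal S_n,\,\Delta>n^{-0.05}+8\varepsilon_n\}$ is then at most $\exp(-Nn^{-0.05}/3)$. Summing over $k$ and using Step 1,
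\begin{equation}\label{eq:conc}
\Pi_n\big(K\le n^{1.1},\ c\in\mathcal S_n,\ \Lambda_n(c)\le m_{K\vee k_n^*}+n^{-0.05}+8\varepsilon_n\big)\to1 .
\end{equation}
By Theorem~\ref{thm:2.1}, every sequence chosen from these sets converges in measure to $c_0$. So they are eventually disjoint from $\{d_0(\varphi,\varphi_0)\ge\varepsilon\}$. This proves the direct part of Theorem~\ref{thm:3.1}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:3.1}]
(a) Let $\varphi_n\to\varphi_0$ in measure and $t<\operatorname{ess\,sup}\varphi_0$. Then $\int(\varphi_n\wedge t)\to\int(\varphi_0\wedge t)<\gamma_0(0)/(2\pi)$, so the cap eventually exceeds $t$. Letting $t$ increase gives $\int(\varphi_0-\varphi_n^\flat)_+\to0$. Since $\int\varphi_n^\flat\le\int\varphi_0+o(1)$, we get $\|\varphi_n^\flat-\varphi_0\|_1\to0$. Apply this to the sets in \eqref{eq:conc}.

(b) Sequences in $\Theta$ are flat and bounded away from $0$ and $\infty$. By Lemma~\ref{lem:5.3} and \eqref{eq:flat}, $-\ell_n/N$ converges uniformly on $\Theta$ to $\int(\log c+c_0/c)$. This limit is continuous on the compact set $\Theta$, and its only minimizer is $\varphi_0$. So the complement of a ball around $\varphi_0$ has exponentially small posterior mass. By Lemma~\ref{lem:5.1}, the frequencies $0$ and $\pi$ change $\ell_n$ by $o(n)$, uniformly on $\Theta$.
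\end{proof}

\section{Discussion and outlook}\label{sec:6}
Truncation determines the metric in which the posterior is consistent, but it is not needed for consistency itself. Without it, the posterior still recovers the spectral density outside a small set of frequencies. On that small set it can be far off, as Proposition~\ref{prop:4.2} shows.

Several questions remain open. The degree prior in Proposition~\ref{prop:4.2}(b) is specially constructed, and we do not decide $L^1$-consistency of the uncapped posterior for the default prior. We do not know whether the tail condition on $\tau$ is needed. Contraction rates, random working models and multivariate series are not treated here.

\appendix
\section{Proof of Theorem~\ref{thm:2.1}}\label{app:A}
We write $c=c_n$ and $k=k_n$. The proof rests on first-order conditions of the kind used for mixture likelihoods (Lindsay, 1983).

By \eqref{eq:scale}, $\av r\to1$. Let $\psi=\psi_n\in\B_k\cup\{0\}$ and $g=\psi/c$. Comparing $c$ with $c+\psi$ gives
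\begin{equation}\label{eq:foc1}
\av{rg/(1+g)}\le\av{\log(1+g)}+o(1).
\end{equation}
If $g\le A$ for a constant $A$, apply this to $\theta\psi$ and let $\theta\to0$ after $n\to\infty$. This gives
\begin{equation}\label{eq:foc2}
\av{rg}\le\av g+o(1).
\end{equation}

Let $U$ be uniform on $(0,1)$. Passing to a subsequence, we may assume that $(c_0(U),c(U))$ converges in law to some $(\xi,\zeta)$ with values in $(0,\infty)\times[0,\infty]$. We must show $\zeta=\xi$. Put $R=\xi/\zeta$. By \eqref{eq:flat}, for $t>0$,
\begin{equation}\label{eq:trunc}
\av{J/(c\vee t)}\to\E[\xi/(\zeta\vee t)].
\end{equation}
The left side is at most $\av r$. So $\E R\le1$ and $\zeta>0$ almost surely. Consequently
\[
a(t):=\E[1\wedge(t/\zeta)]=\lim_n\av{1\wedge(t/c)}
\]
tends to zero as $t\to0$. Both the Lebesgue measure of $\{c\le t\}$ and the fraction of the points $y_j$ in it are at most $a(t)+o(1)$.

\subsection*{Step 1: $\E R=1$}
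Fix $\varepsilon<1/4$ and $t$ with $a(et)<\varepsilon/16$. We construct $\psi$ with $g\ge1$ at every $y_j$ in $\{c\le t\}$ and with $\av{\log(1+g)}$ small.

\emph{Interior points.} Let $y_j\in[\varepsilon,1-\varepsilon]$ satisfy $c(y_j)\le t$. For $u\in[u_1,u_N]$ put
\[
h_s(u)=\Psi(u_j)+s(u-u_j)-\Psi(u),\qquad\mu(s)=\max_uh_s(u).
\]
The function $\mu$ is continuous and vanishes at $s=\Psi'(u_j)$. Move $s$ from there towards $ky_j$, and stop as soon as $\mu(s)=1$ or $s=ky_j$. By concavity, $Q_j=\{u:h_s(u)\ge\mu(s)-1\}$ is an interval, and it contains $u_j$.

We claim that $(s-ky_j)(u-u_j)\le0$ on $Q_j$. If $s>ky_j$, then $\mu(s)=1$ and $h_s'(u_j)<0$, so $Q_j=\{h_s\ge0\}$ lies to the left of $u_j$. The case $s<ky_j$ is symmetric. By \eqref{eq:psi} and the convexity of $\log(1+e^u)$, on $Q_j$ we have
\[
f(u)-f(u_j)\le(s-ky_j)(u-u_j)-h_s(u)\le1 .
\]
Thus $c\le et$ on $Q_j$.

Let $w$ be the length of $Q_j$, and let $\nu_j\ge1$ count the points $u_l$ in it. Within distance $1/2$ of $u_j$ we have $dx/du\ge\varepsilon/4$. Hence $n\min(w,1/2)\le16\nu_j/\varepsilon$. Since $\nu_j\le N(a(et)+o(1))$, this forces $w<1/2$. Concavity also gives $h_s(u)\le2-|u-u_j|/w$ on $[u_1,u_N]$. Define
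\[
\psi^{(j)}(x)=(1-x)^ke^{1+\Psi(u_j)}\big(e^{\lfloor s\rfloor(u-u_j)}+e^{\lceil s\rceil(u-u_j)}\big)\in\B_k .
\]
Then $\psi^{(j)}/c\ge e^{1+h_s}\ge1$ on $Q_j$. On $[u_1,u_N]$,
\[
\psi^{(j)}/c\le2e^{1+h_s+|u-u_j|}\le2e^3e^{-|u-u_j|/(2w)}.
\]
Since $|u_l-u_j|\ge8|l-j|/n$, the sum of $\psi^{(j)}/c$ over all $y_l$ is at most $C(1+nw)\le C\nu_j/\varepsilon$.

Take a minimal subfamily of the $Q_j$ that covers all the points under consideration. No point lies in three of its intervals. The sum of the corresponding $\psi^{(j)}$ therefore has $g\ge1$ at these points, and $\av g\le Ca(et)/\varepsilon+o(1)$.

\emph{Boundary points.} Suppose that $c(y_j)\le t$ for some $y_j\le\varepsilon$. Then $z_0(1-\varepsilon)^k\le t$. Take
\[
\psi=(1-x)^k\big(z_0+(e^{\Psi(u)}-z_0)e^{u(\varepsilon)-u}\big)\in\B_k .
\]
With $p=z_0e^{-\Psi}\le1$, we have $g=p+(1-p)e^{u(\varepsilon)-u}$. This is at least $1$ for $x\le\varepsilon$. Moreover $p\le t/c$ for $x\ge\varepsilon$, and $\log(1+g)\le p+\sqrt{2\varepsilon/x}$ everywhere. So $\av{\log(1+g)}\le C\sqrt\varepsilon+a(t)+o(1)$. The right boundary is symmetric.

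Add the three polynomials. Since $\log(1+g)$ is subadditive in $g$, \eqref{eq:foc1} yields
\[
\limsup_n\av{r\mathbf 1_{\{c\le t\}}}\le C\big(\sqrt\varepsilon+a(et)/\varepsilon\big).
\]
Let $t\to0$ and then $\varepsilon\to0$. Together with $\av r\to1$ and \eqref{eq:trunc}, this gives $\E R=1$.

\subsection*{Step 2: a polynomial close to $c_0$ and dominated by $c$}
Fix $H>1$ and $\eta>0$. Let $a_i$ be the mean of $c_0\wedge H$ over $[i/(k+1),(i+1)/(k+1)]$, and put $\kappa_k=\sum_ia_ib_i$. These Kantorovich polynomials converge to $c_0\wedge H$ in $L^1$ (Lorentz, 1986, Section 2.1). We find a set of indices $\mathcal I$ and a constant $A$ such that $\psi=\sum_{i\in\mathcal I}a_ib_i$ satisfies
\begin{equation}\label{eq:dom}
\psi\le Ac,\qquad\limsup_n\int_{\{c\le H\}}(\kappa_k-\psi)\le\eta .
\end{equation}

Let $\varepsilon<1/4$, and let $t<1$ satisfy $a(t)<1/2$. Call $i$ \emph{blocked} if
\[
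c(x)<t\exp\{-1-2k(x-i/k)^2\}\quad\text{for some }x\in[\varepsilon,1-\varepsilon].
\]
Let $\mathcal I$ consist of the unblocked $i$ with $\Psi'(u(\varepsilon))\le i\le\Psi'(u(1-\varepsilon))$. On $[\varepsilon,1-\varepsilon]$, Hoeffding's inequality gives
\[
\psi(x)\le2H\max_{i\in\mathcal I}e^{-2k(x-i/k)^2}\le2eHc(x)/t .
\]
For $i\in\mathcal I$ the ratio $b_i/c$, which is proportional to $e^{iu-\Psi(u)}$, is non-decreasing on $(0,\varepsilon]$ and non-increasing on $[1-\varepsilon,1)$. So $\psi\le Ac$ everywhere, with $A=2eH/t$.

We now count the blocked indices. The set $F=\{c<t\}\cap[\varepsilon,1-\varepsilon]$ is a finite union of intervals. Consider one of them, of length $L$ and depth $D=\log t-\min\log c$. Its length in the variable $u$ is at most $2L/\varepsilon$. If $c=t$ at both ends, comparing the two convex functions in \eqref{eq:psi} with their chords gives $D\le2LV/\varepsilon$, where $V$ is the increment of $\Psi'$ over the interval. At most two other intervals occur. They have $c=t$ at one end, so $|f'|\le k$ gives the same bound with $V=k$. In total, $\sum V\le3k$.

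If $i$ is blocked, then $i/k$ lies within $\sqrt{D/(2k)}$ of an interval with $D>1$. Each such interval accounts for at most $kL+3\sqrt{kD}$ indices. By the Cauchy--Schwarz inequality, at most $9k\sqrt{|F|/\varepsilon}$ indices are blocked. Each $b_i$ has integral $1/(k+1)$.

Next let $\alpha=\Psi'(u(\varepsilon))/k$. By Hoeffding's inequality, $\sum_{i<k\alpha}b_i\le e^{-2k\varepsilon^2}$ on $[\alpha+\varepsilon,1]$. On $[\varepsilon,\alpha-\varepsilon]$ we have $f'\ge\varepsilon k$, so the part of this interval where $t\le c\le H$ has measure $O(1/k)$. Hence
\[
\int_{\{c\le H\}}\sum_{i<k\alpha}b_i\le3\varepsilon+a(t)+o(1),
\]
and the same holds for the indices above $\Psi'(u(1-\varepsilon))$. The upper limit in \eqref{eq:dom} is therefore at most $H(9\sqrt{a(t)/\varepsilon}+6\varepsilon+2a(t))$. This is below $\eta$ if first $\varepsilon$ and then $t$ are chosen small.

\subsection*{Step 3: $R=1$}
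Along a further subsequence, $(c_0(U),c(U),\psi(U))$ converges in law to $(\xi,\zeta,\chi)$. By Step 2,
\[
\chi\le\xi\wedge H,\qquad\chi\le A\zeta,\qquad\E[(\xi\wedge H-\chi);\,\zeta<H]\le\eta .
\]
The sequence $\psi$ is flat, because $|d\psi/du|=|\sum_{i\in\mathcal I}a_i(i-kx)b_i|\le H\sqrt k$. By \eqref{eq:foc2}, for every $t'>0$,
\[
\av{J\psi/(c\vee t')^2}\le\av{\psi/(c\vee t')}+Aa(t')+o(1).
\]
Use \eqref{eq:flat} and let $t'\to0$ to get $\E[R\chi/\zeta]\le\E[\chi/\zeta]\le A$. Since $\chi/\zeta\le R$, it follows that
\[
\E[(R-1)_+\chi/\zeta]\le\E[(1-R)_+R].
\]
On the event $\{1/H\le\zeta<\xi\le H\}$ we have $(R-1)/\zeta\le H^3$. Replacing $\chi$ by $\xi$ there gives
\[
\E[R(R-1);\,1/H\le\zeta<\xi\le H]\le\E[(1-R)_+R]+H^3\eta .
\]
Let $\eta\to0$ and then $H\to\infty$. We obtain $\E R^2\le\E R=1$, so $R=1$ almost surely.\qed

\section{Results on Bernstein polynomials}\label{app:B}
\begin{lemma}\label{lem:B.1}
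For $c\in\B_k$, $\sigma(c)\le16k/n+C(k^2S(c)/n)^{1/3}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Suppose that $f'(u(x_0))=s>16k/n$. Then $s\le k(1-x_0)$. Since $\Psi'$ is non-decreasing, $f'\ge s/2$ for $x\in[x_0,x_0+s/(2k)]\subset(0,1)$. There $d\log c/dx\ge2s$. The interval contains $m\ge3ns/(16k)>3$ points $y_j$, and consecutive values of $\log c$ at them increase by at least $4s/n$. So $S(c)\ge m^2s/(Cn)\ge ns^3/(Ck^2)$. For a negative slope, argue to the left of $x_0$.
\end{proof}

The next lemma uses Carath\'eodory's theorem to thin a mixture, as Ghosal and van der Vaart (2001) do for normal mixtures. Here the approximation is multiplicative.

\begin{lemma}\label{lem:B.2}
Let $n$ be large, $k\le n^{1.1}$ and $c\in\B_k$. There is $\tilde c\in\B_k$ with at most $n^{0.7}$ non-zero coefficients such that $\int\tilde c=\int c$ and $|\log\tilde c-\log c|\le n^{-0.1}$ on $[y_1,y_N]$.
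\end{lemma}

\begin{proof}
Choose $u_1=v_0<\dots<v_m=u_N$ so that $n^{0.6}u+n^{-0.5}\Psi'(u)$ increases by at most $1$ between consecutive points, with $m\le Cn^{0.6}\log n$. Then
\[
(v_{a+1}-v_a)(\Psi'(v_{a+1})-\Psi'(v_a))\le n^{-0.1}.
\]
The integral of $c$, and the values and derivatives of $e^\Psi$ at the $v_a$, are $2m+3$ linear functionals of the coefficients. By Carath\'eodory's theorem for cones, some $\tilde c\in\B_k$ with at most $2m+3$ non-zero coefficients matches them all. On $[v_a,v_{a+1}]$, both convex functions $\Psi$ and $\tilde\Psi$ lie between their common tangent at $v_a$ and this tangent plus $n^{-0.1}$.
\end{proof}

\section{Proofs of the counterexamples}\label{app:C}
\begin{proof}[Proof of Proposition~\ref{prop:4.1}]
(a) If $4\mid n$, then $I_{n/4}=0$ on the event $\{\epsilon_{n-1}=\epsilon_{-1},\,\epsilon_n=\epsilon_0\}$, which has probability $1/4$. Fix such data, with $n$ so large that $MG_0(\{|x-1/2|\le2/n\})\le1/2$. Constants may now depend on $n$ and the data, and $k$ is large.

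For $j\ne n/4$ let $i_j=\lfloor(k+1)y_j\rfloor$. This is a binomial mode, so $(k+1)b_{i_j}(y_j)\ge1$. Given $K=k$, require that $\tau$ and all the $g_{i_j}$ lie in $[1,2]$, that the $g_i$ with $|i/k-1/2|\le1/n$ sum to at most $e^{-2k/n^2}$, and that the remaining $g_i$ sum to at most $1$. By \eqref{eq:gamma}, this has probability at least $k^{-N}e^{-k/n^2}/C$.

On this event, $1/C\le c(y_j)\le Ck$ for $j\ne n/4$, and $c(1/2)\le Cke^{-2k/n^2}$ by Hoeffding's inequality. By \eqref{eq:crude}, $e^{\ell_n}\ge k^{-N}e^{2k/n^2}/C$. The normalizing constant is thus at least a multiple of a tail of the series $\sum_k\rho(k)k^{-2N}e^{k/n^2}$, which diverges.

(b) With probability $1/2$, $\sum_{t\le n}X_t=0$. Frequency zero then contributes only the factor $c(0)^{-1/2}$. Fix $k\ge1$ with $\alpha_0\le1/2$. On the event that $g_0\le1$ and $\tau,g_1,\dots,g_k\in[1,2]$, the likelihood is at least $g_0^{-1/2}/C$. This has infinite expectation.
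\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:4.2}(a)]
Choose $n_m\uparrow\infty$ so fast that $4^m((k^*_{n_m})^{-1/2}+n_m^{-0.05})\to0$. Independently for each $m$, mark each integer with probability $1/(mn_m)$. Attach to each mark $\nu$ independent uniform variables $\omega_\nu\in(0,\pi)$ and $\phi_\nu\in(0,2\pi)$. Put $W_t^{(m)}=\cos(\omega_\nu(t-\nu)+\phi_\nu)$, where $\nu$ is the last mark not after $t$. Each $W^{(m)}$ is white noise. So $X_t=\sum_{m\ge1}2^{-m}W_t^{(m)}$ is a bounded white noise. It is a causal function of an i.i.d.\ sequence, so $\U_{-\infty}$ is trivial.

Let $n=n_m$. With probability tending to one, $W^{(m)}$ is a single sinusoid on $\{1,\dots,n\}$. Let $\lambda_j$ be the Fourier frequency nearest to its frequency. The Fourier sum of $W^{(m)}$ at $\lambda_j$ has modulus at least $n/\pi-O_P(1)$. The other components form a white noise independent of $j$, so their sum is $O_P(\sqrt n)$. Hence $I_j\ge4^{-m}n/C$ with probability tending to one.

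Let $k_n^*\le k\le n^{1.1}$ and $c\in\B_k$ with $\|c-\varphi_0\|_\infty\le\varphi_0/2$. Let $i$ be the binomial mode at $y_j$, so that $b_i(y_j)\ge1/(C\sqrt k)$, and put $\psi=b_i/b_i(y_j)$. By unimodality, $\av\psi\le C\sqrt k\,(1/k+1/n)$. With $g=\psi/c$,
\[
\Lambda_n(c)-\Lambda_n(c+\psi)\ge\av{rg/(1+g)}-\av g\ge4^{-m}/C-C\big((k_n^*)^{-1/2}+n^{-0.45}\big).
\]
For large $m$ this exceeds $n^{-0.05}$. Since $\varepsilon_n=0$, such a $c$ lies outside the set in \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:4.2}(b)]
Put $w=k^{-0.6}$ and $W=kw$. Fix a step function $\gamma$ with finitely many values in $(0,1]$ and finitely many jumps. Let $c_0=\gamma$ on $(w,1]$ and $0\le c_0\le e^{-10W}$ on $[0,w]$. Define
\[
\Lambda(c)=\int(\log c+c_0/c),\qquad\Lambda^*=\int(\log\gamma+1),\qquad\mathcal C_k=\{c\in\B_k:\sup c\le e^{k^{0.1}}\}.
\]
We claim that for large $k$, depending only on $\gamma$, some $c^*\in\B_k$ with positive coefficients satisfies
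\begin{equation}\label{eq:gap}
\Lambda(c^*)\le\Lambda^*-0.59\,wW,\qquad\inf_{\mathcal C_k}\Lambda\ge\Lambda^*-0.51\,wW .
\end{equation}

\emph{Lower bound.} Let $c\in\mathcal C_k$. On $(w,1]$ the integrand of $\Lambda$ is at least $\log\gamma+1$. Let $x_1$ maximize $c$ on $[w,w+1/k]$, and put $T=-\log c(x_1)$ and $s=\Psi'(u(x_1))$. Convexity of $\Psi$ gives, for $0<y\le1$,
\[
\log c(wy)\ge-T+s(\log y-o(1))+W(1-y).
\]
If $T\ge k^{0.1}$, the interval $[w,w+1/k]$ contributes an excess of at least $e^T/(Ck)$. This outweighs the loss on $[0,w]$, which is at most $w(T+2k)$. If $T<k^{0.1}$, then $\log c$ can rise by at most $2k^{0.1}=o(W)$ to the right of $x_1$, where $f'\ge s-kx$. This forces $s\le(1+o(1))W$. The bound now follows from $\int_0^1(\log y+1-y)\,dy=-1/2$.

\emph{Upper bound.} Let $i=\lceil1.1W\rceil$, $\beta=b_i/b_i(w)$ and
\[
c^*=\beta+\sum_{l\ge i}\gamma(l/k)b_l+e^{-10W}.
\]
For $y\le2$ we have $\log\beta(wy)\le Wh(y)+O(1)$, where $h(y)=1.1\log y+1-y$.
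\begin{itemize}
\item On $[0,w]$, $b_l/b_l(w)\le\beta$ for $l\ge i$. So $c_0\le c^*\le2\beta+e^{-10W}$.
\item On $[w,2w]$, $c^*\ge\min\gamma/2$, because $\beta\ge1$ on $[w,i/k]$ and $\sum_{l\ge i}b_l\ge1/2$ beyond $i/k$. Also $\log c^*\le Wh_++O(1)$.
\item On $[2w,1]$, $c^*$ is within $O(e^{-W/C})$ of the Bernstein polynomial $\sum_l\gamma(l/k)b_l$, which is within $O(k^{-1/2})$ of $\gamma$ in $L^1$.
\end{itemize}
Therefore
\[
\Lambda(c^*)\le\Lambda^*+wW\Big(\int_0^1\max(h,-10)+\int_1^2h_+\Big)+O(k^{-1/2}).
\]
The first integral is below $-0.599$ and the second is below $0.004$. Since $wW=k^{-0.2}$, \eqref{eq:gap} follows.

\emph{Construction.} Let $\varphi_0=\exp(-10\sum_mW_m\mathbf 1_{[0,w_m]})$, where $w_m$ and $W_m$ belong to increasing degrees $k_m$. Choose $k_m$ so large that $w_mW_m\le2^{-m}$ and \eqref{eq:gap} holds with $\gamma$ the product of the first $m-1$ factors. Then $\log\varphi_0$ is integrable. So the Gaussian series with this spectral density is a causal moving average of i.i.d.\ variables.

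Fix $k=k_m$. The set $\{c\in\B_k:\sup c=1\}$ is compact, and on it $|\log c|\le C+k|\log(x(1-x))|$. Along a convergent sequence $c_n\to c$ in this set, $\av{\log c_n}\to\int\log c$ by domination. Also $\liminf\av{J/c_n}\ge\int c_0/c$, by \eqref{eq:flat} applied to $1/(c_n\vee t)$. Scale factors tending to zero make $\Lambda_n$ diverge. Hence $\inf_{\mathcal C_k}\Lambda_n\ge\inf_{\mathcal C_k}\Lambda-o_P(1)$, whereas $\Lambda_n\to\Lambda$ uniformly near $c^*$. By \eqref{eq:gap}, the posterior conditioned on $K\le k_m$ gives $\mathcal C_{k_m}$ a mass tending to zero, for any positive weights $\rho(0),\dots,\rho(k_m)$.

Now choose unnormalized weights $\rho(k)\le e^{-k}$ inductively. Given those up to $k_m$, pick $n_m>n_{m-1}$ so that this mass is below $1/m$ with probability at least $1-1/m$. At $n=n_m$ the likelihood is bounded by $\prod_jI_j^{-1}$, which is finite almost surely. So we can require the total of the later weights to be so small that $\Pi_{n_m}(K>k_m)\le1/m$ with probability at least $1-1/m$.

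Thus $\Pi_{n_m}(\B_{k_m}\setminus\mathcal C_{k_m})\overset{P}{\to}1$. By Markov's polynomial inequality, $c\in\B_k$ is at least half its maximum on an interval of length $1/(4k^2)$. On $\B_k\setminus\mathcal C_k$ we therefore have $\int c^p\ge(e^{k^{0.1}}/2)^p/(4k^2)$, which tends to infinity.
\end{proof}

\end{document}
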